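# Entropy Production in Randomly Driven Linear Systems and the Coil-Stretch Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large deviation function of entropy production is derived for a linear Langevin system whose force matrix is an arbitrary stationary ergodic process with finite second moment. Neither stability nor mixing is assumed. For almost every history of the force, the answer is expressed through the Lyapunov exponents of an auxiliary Hamiltonian system. For a polymer in a renewing chaotic flow, the entropy distribution loses its exponential tail before the coil-stretch transition is reached, and the large deviation function takes a universal form at the transition.

---

A system coupled to a thermostat obeys detailed balance when the forces acting on it are potential and constant in time. If either condition is dropped, the thermostat steadily receives entropy. This entropy $\mathcal S$ is the logarithm of the ratio between the weights of a trajectory and of its time reverse. It fluctuates, and at long times one expects

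$$\mathcal P(\mathcal S\approx st)\sim e^{-t\mathcal L(s)}.\tag{1}$$

Turitsyn, Chertkov, Chernyak and Puliafito [1] found the large deviation function $\mathcal L$ for linear systems with a *constant* force matrix, such as a Hookean polymer in a steady flow. They asked what happens in a chaotic flow, and whether $\mathcal L$ is sensitive to the coil-stretch transition [2].

The time-independent problem has since been studied in depth. It has been recast in terms of Riccati equations [3,4]. Full large deviation principles have been proved for stable linear systems [4,5] and, recently, for confining nonlinear diffusions [6]. A nonlinear polymer in a steady flow was analyzed in [7]. For time-dependent driving, generating functions are known for jump processes with periodic or Markov protocols [8], and fluctuation relations are known in great generality [9]. To our knowledge the question raised in [1] has remained open. The difficulty is that a chaotic flow has no ground state to work with, and even a coiled polymer can meet arbitrarily long episodes of stretching.

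Here we *solve the problem for a typical history of an arbitrary ergodic force*, in any dimension. Let $\gamma_1\ge\dots\ge\gamma_d$ be the Lyapunov exponents of the noiseless dynamics, so that the transition occurs at $\gamma_1=0$. The main findings, stated precisely below, are:

**•1** Eq. (1) holds with a nonrandom $\mathcal L$, given by Eqs. (9,10). For a constant force this is the result of [1].

**•2** The transition is visible in $\mathcal L$: its infimum equals the sum of the positive $\gamma_j$.

**•3** Below the transition, rare stretching episodes flatten $\mathcal L$. In renewing flows, large entropy first has stretched-exponential probability. Closer to the transition $\mathcal L(s)$ decays as a power of $s$. Both exponents are found exactly.

**•4** Near the transition in a renewing flow,

$$\mathcal L(s)=(1+o(1))\,\frac{\gamma_1}{1-s^{-\gamma_1/\Delta}},\qquad s\to\infty,\tag{2}$$

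where $\Delta$ is the variance of the logarithmic stretching per unit time. At $\gamma_1=0$ this reads $\mathcal L(s)\sim\Delta/\ln s$.

We first define the model and state the general result. We then compute the generating function, take its long-time limit and pass to probabilities. Next comes the upper tail for general flows. The last part treats renewing flows and derives Eq. (2).

The end-to-end vector of a Hookean polymer in a velocity gradient $\sigma(t)$ obeys

$$\dot x=\Phi(t)x+\xi,\qquad \Phi(t)=\sigma(t)-1/\tau,\tag{3}$$

where $\xi$ is white noise of intensity $2T$. We allow $\Phi(t)$ to be *any* measurable stationary ergodic real $d\times d$ matrix process, independent of the noise, with $\mathbb E\|\Phi\|^2<\infty$. Constant, periodic, quasiperiodic, Markov and finite-variance Gaussian driving are included. A linear change of variables absorbs the temperature and any constant invertible matrix multiplying the noise. We therefore study

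$$dx=\Phi(t)x\,dt+dW,\qquad x(0)=0,\tag{4}$$

$$\mathcal S=2\int_0^t\Phi x\circ dx=2\int_0^t\Phi x\cdot dx+\int_0^t\operatorname{tr}\Phi\,dt',\tag{5}$$

where $W$ is a standard Wiener process and $\mathcal S$ is the released heat divided by $T$.

The symbols $\mathcal P$ and $\langle\cdot\rangle$ refer to thermal noise at fixed $\Phi$, while $\mathbb P$ and $\mathbb E$ refer to $\Phi$. The propagator of $\dot x=\Phi x$ is $G(t,t')$, and $K$ denotes positive constants that may change from line to line.

Boundary conditions affect the far tails, so we treat two ensembles. For *open* paths $x(t)$ is free. For *closed* paths, marked by a superscript $c$, we condition on $x(t)=0$. The entropy of [1] differs from Eq. (5) by a boundary term, which vanishes on closed paths.

For paths with square-integrable velocity put $p=1-2q$ and

$$\mathcal E=\int_0^t\left(|\dot x|^2+|\Phi x|^2\right)dt',\qquad \mathcal F=2\int_0^t\dot x\cdot\Phi x\,dt',\qquad Q_q=\mathcal E-p\mathcal F.\tag{6}$$

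Since $|\mathcal F|\le\mathcal E$, the numbers

$$\kappa_\pm=\lim_{t\to\infty}\ \sup_{x(0)=0}\frac{\mp\mathcal F}{\mathcal E},\qquad q_\pm=\frac12\Big(1\pm\frac1{\kappa_\pm}\Big)\tag{7}$$

satisfy $-\infty\le q_-\le0$ and $1\le q_+\le\infty$. The limits exist because the suprema increase with $t$: continuing a path by $\dot x=\mp\Phi x$ adds the same nonnegative amount to $\mp\mathcal F$ and to $\mathcal E$. Extending paths by zero shows that $\kappa_\pm$ cannot decrease when the initial time is moved into the past. By stationarity and ergodicity they are then nonrandom.

Restricting to closed paths, which can be continued by zero, defines $q_\pm^c$ in the same way. Clearly $(q_-,q_+)\subset(q_-^c,q_+^c)$. For $q$ in either interval, $Q_q\ge\mathcal E/K$ on the corresponding paths, uniformly in $t$.

The extremals of $Q_q$ solve the Hamiltonian system

$$\frac d{dt}\begin{pmatrix}x\\ \pi\end{pmatrix}=H_q\begin{pmatrix}x\\ \pi\end{pmatrix},\qquad H_q=\begin{pmatrix}p\Phi&1\\ (1-p^2)\Phi^T\Phi&-p\Phi^T\end{pmatrix}.\tag{8}$$

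Let $\Gamma_q$ be the sum of its $d$ largest Lyapunov exponents, and set

$$\lambda_q=\tfrac12\left(\Gamma_q+\mathbb E\operatorname{tr}\Phi\right),\qquad h=\sum_j\max(\gamma_j,0).\tag{9}$$

Our general result is the following. *For almost every history $\Phi$, Eq. (1) holds in the two ensembles with*

$$\mathcal L(s)=\sup_{q_-<q<q_+}(\lambda_q-qs),\qquad \mathcal L^c(s)=\sup_{q_-^c<q<q_+^c}(\lambda_q-h-qs),\tag{10}$$

*and $\inf\mathcal L=h$.* Eq. (1) is meant as the usual lower bound for open sets of $s$ and upper bound for closed sets. For open paths with $h>0$ the closed sets must be bounded above, since $\mathcal S/t$ then escapes to $+\infty$.

We begin the proof with $Z_q=\langle e^{-q\mathcal S}\rangle$ at finite $t$. By Girsanov's formula, $e^{-q\mathcal S}\mathcal P$ has density

$$\exp\Big(p\int\Phi x\cdot dx-\frac12\int|\Phi x|^2dt'-q\int\operatorname{tr}\Phi\,dt'\Big)\tag{11}$$

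with respect to Wiener measure. Thus $\mathcal G=e^{-\mathcal S/2}\mathcal P/Z_{1/2}$ is the centered Gaussian measure with action $\mathcal E/2$. Diagonalizing the quadratic functional $\mathcal S$ under $\mathcal G$ [10] gives

$$\mathcal S=m+\sum_j\nu_j(g_j^2-1),\qquad \frac{Z_q}{Z_{1/2}}=e^{pm/2}\prod_j\left[(1-p\nu_j)e^{p\nu_j}\right]^{-1/2}.\tag{12}$$

Here $m$ is the mean, the $g_j$ are independent standard normal variables, and the $\nu_j\in[-1,1]$ are the square-summable eigenvalues of $\mathcal F$ relative to $\mathcal E$. The same holds for closed paths. Hence $Z_q$ and $Z_q^c$ are finite and analytic on their respective intervals.

For $0\le q\le1$, Eq. (11) describes, up to its last term, a diffusion with drift $p\Phi x$ killed at rate $2q(1-q)|\Phi x|^2$. Its Fokker-Planck equation has a Gaussian solution with covariance $C$, where $C(0)=0$ and

$$\begin{gathered}\dot C=p\Phi C+pC\Phi^T+1-(1-p^2)C\Phi^T\Phi C,\\ -\ln Z_q=\int_0^t\left[q\operatorname{tr}\Phi+2q(1-q)\operatorname{tr}(\Phi C\Phi^T)\right]dt'.\end{gathered}\tag{13}$$

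Write the propagator of Eq. (8) as $M=\begin{pmatrix}A&X\\ B&Y\end{pmatrix}$. Differentiation shows that $C=XY^{-1}$ and that $\partial_t\ln\det Y=(1-p^2)\operatorname{tr}(\Phi C\Phi^T)-p\operatorname{tr}\Phi$. This gives formulas of the Gelfand-Yaglom type [11],

$$Z_q=e^{-\frac12\int\operatorname{tr}\Phi}(\det Y_q)^{-1/2},\qquad Z_q^c=\Big(\frac{\det X_0}{\det X_q}\Big)^{1/2}.\tag{14}$$

By analyticity they hold on the whole of the respective intervals. In particular the determinants do not vanish there.

Next we show that these determinants grow at the maximal rate $\Gamma_q$. Take $q\in(q_-^c,q_+^c)\cup[0,1]$. On an extremal, $Q_q=x\cdot\pi|_0^t$. Since $M$ is symplectic, the minimum of $Q_q$ over paths from $a$ to $b$ is

$$b\cdot YX^{-1}b-2a\cdot X^{-1}b+a\cdot X^{-1}Aa.$$

The straight path $z$ from $a$ to $b$ has $\mathcal E[z]\le(|a|+|b|)^2(1/t+\int_0^t\|\Phi\|^2)$, which is $O(t)$ by the ergodic theorem. The minimum is at most $K\mathcal E[z]$. It is also at least $-K\mathcal E[z]$. For $q\in[0,1]$ this is trivial because $Q_q\ge0$. Otherwise it follows from

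$$Q_q[z+y]\ge\mathcal E[y]/K-K\sqrt{\mathcal E[y]\mathcal E[z]}-K\mathcal E[z]$$

for closed $y$. Consequently the matrices $YX^{-1}$, $X^{-1}$ and $X^{-1}A$ are all $O(t)$. Now factorize:

$$M=\begin{pmatrix}1&0\\ YX^{-1}&1\end{pmatrix}\begin{pmatrix}0&X\\ -(X^T)^{-1}&0\end{pmatrix}\begin{pmatrix}1&0\\ X^{-1}A&1\end{pmatrix}.\tag{15}$$

The outer factors and their inverses are $O(t)$. The singular values of the middle factor are those of $X$ and their reciprocals, and the reciprocals are $O(t)$. Therefore the $d$th exterior power satisfies

$$\ln\|\wedge^dM\|=\ln\det X+O(\ln t).$$

The Furstenberg-Kesten theorem [12] gives $t^{-1}\ln\det X\to\Gamma_q$. For $q\in(q_-,q_+)$ we also have $b\cdot YX^{-1}b\ge|b|^2/(Kt)$, so $\ln\det Y=\ln\det X+O(\ln t)$.

The matrix $H_0$ is block triangular, so its exponents are those of its diagonal blocks [12], namely $\pm\gamma_j$. Since $\sum_j\gamma_j=\mathbb E\operatorname{tr}\Phi$, we get $\lambda_0=h$. Eq. (14) now yields

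$$-t^{-1}\ln Z_q\to\lambda_q,\qquad -t^{-1}\ln Z_q^c\to\lambda_q-h\tag{16}$$

on the respective intervals. By concavity in $q$, a single null set of histories serves for all $q$.

The second limit holds on the closed interval $[0,1]$, so $\lambda_q$ is concave there and $\liminf_{q\downarrow0}\lambda_q\ge h$. On the other hand, $\Gamma_q=\inf_t t^{-1}\mathbb E\ln\|\wedge^dM\|$ is an infimum of continuous functions, hence upper semicontinuous. Thus $\lambda_q\to h$ as $q\downarrow0$. By Legendre duality $\inf\mathcal L=h$, which is •2.

We now pass from Eq. (16) to probabilities. We write the argument for open paths. For closed paths it is the same, with $\lambda_q-h$ and $q^c_\pm$.

Chebyshev's inequality gives the upper bound on compact sets, and $q=1/2$ controls $s\to-\infty$. If $q_-<0$, a negative $q$ controls $s\to+\infty$. If $q_-=0$ and $h=0$, then $\mathcal L(s)\to0$ as $s\to+\infty$, and the bound is trivial for sets unbounded above.

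For the lower bound, Eq. (12) gives $\partial_q^2\ln Z_q=2\sum_j\nu_j^2/(1-p\nu_j)^2$. On compact subintervals this is comparable to $\sum_j\nu_j^2$, uniformly in $t$, so Eq. (16) forces it to be $O(t)$. Hence $\lambda_q$ is continuously differentiable, and under the law tilted by $e^{-q\mathcal S}$ the variable $\mathcal S/t$ converges in probability to $\lambda_q'$. Undoing the tilt proves the lower bound at every $s=\lambda_q'$.

Let now $s\ge\sup_q\lambda_q'$. If $q_-=-\infty$, then $\mathcal L$ is infinite beyond this supremum, and the endpoint follows by continuity. If $q_-$ is finite, we put the excess into one mode, as in [13]. The largest eigenvalue $\nu_1$ tends to $\kappa_->0$. Under $\mathcal G$, the variable $\mathcal S-\nu_1g_1^2$ is independent of $g_1$ and has the same limiting generating function as $\mathcal S$. We require it to be close to $t\lambda_q'$. We also require $\nu_1g_1^2\approx t(s-\lambda_q')$, which costs $(s-\lambda_q')/(2\kappa_-)$ per unit time. After returning from $\mathcal G$ to $\mathcal P$, the total cost is

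$$\lambda_q-q\lambda_q'-q_-(s-\lambda_q').$$

This tends to $\mathcal L(s)$ as $q\downarrow q_-$. The case $s\le\inf_q\lambda_q'$ is symmetric. This proves Eq. (10).

Two special cases connect the result with [1]. For constant stable $\Phi$, the eigenvalues $i\omega$ of $H_q$ are the roots of $\det\mathcal A_q(\omega)$, where $\mathcal A_q=\omega^2+\Phi^T\Phi+i\omega p(\Phi-\Phi^T)$. Factoring this even polynomial gives

$$\lambda_q=\frac{\Gamma_q-\Gamma_0}2=\int_0^\infty\frac{d\omega}{2\pi}\ln\frac{\det\mathcal A_q(\omega)}{\det\mathcal A_0(\omega)},$$

which is the main formula of [1]. For a planar rotation with random rate $c(t)$, passing to a rotating frame shows that $\lambda_q+1/\tau$ is the Lyapunov exponent of the Schrödinger equation $\ddot\psi=[\tau^{-2}+4q(1-q)c(t)^2]\psi$. Constant $c$ gives the square root found in [1].

The fluctuation theorem also follows. Conjugation by $\operatorname{diag}(1,-1)$ turns $H_q$ into $-H_{1-q}$, and a symplectic matrix has the same singular values as its inverse. If $\Phi(-t)$ has the same law as $\Phi(t)$, it follows that $\lambda_q=\lambda_{1-q}$. Reversing closed paths changes the sign of $\mathcal F$, so also $q_+^c=1-q_-^c$. Hence $\mathcal L^c(-s)=\mathcal L^c(s)+s$ for all $s$.

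For open paths, $q_+=1$ whenever $\mathbb E\operatorname{tr}\Phi<0$. Otherwise $Z_1=e^{-\int\operatorname{tr}\Phi}$ would give $\lambda_1<0$, whereas the triangular form of $H_1$ gives $\Gamma_1\ge|\mathbb E\operatorname{tr}\Phi|$. A cutoff of this kind is what spoils the fluctuation theorem for heat in steady problems [14]. But if $q_-=0$ as well, the interval is again symmetric, and a statistically reversible flow obeys $\mathcal L(-s)=\mathcal L(s)+s$ for *all* $s$.

From here on we consider open paths and study the upper tail. Define

$$\bar s=\mathbb E\operatorname{tr}\Phi+2\int_0^\infty\mathbb E\|\Phi(t)G(t,0)\|_{HS}^2\,dt,\qquad \gamma_\infty=\lim_{t\to\infty}\frac1t\ln\operatorname{ess\,sup}\|G(t,0)\|.\tag{17}$$

Here $\bar s$ may be infinite, and $\gamma_\infty\ge\gamma_1$ is the fastest stretching that the flow can sustain. On $L^2([a,b];\mathbb R^d)$ introduce the response operator

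$$(R_{[a,b]}\xi)(t)=\Phi(t)\int_a^tG(t,t')\xi(t')\,dt',\qquad R_t=R_{[0,t]}.\tag{18}$$

We show the following. *Almost surely $\langle\mathcal S\rangle/t\to\bar s$, and $\lambda_q/q\to\bar s$ as $q\downarrow0$. For bounded $\Phi$, $q_-<0$ if $\gamma_\infty<0$, and $q_-=0$ if $\gamma_\infty>0$. Whenever $q_-=0$ and $\bar s<\infty$, $\mathcal L$ vanishes exactly on $[\bar s,\infty)$, and for $s>\bar s$, almost surely,*

$$-\ln\mathcal P(\mathcal S>st)=(1+o(1))\,\frac{(s-\bar s)\,t}{4\|R_t\|^2}.\tag{19}$$

For the first claim, recall that $b\cdot C^{-1}b$ is the minimum of $Q_q$ over paths from $0$ to $b$. Restrict to paths that stay at rest until time $t-r$. This shows $C(t)\ge C^{(r)}(t)$, where $C^{(r)}$ solves Eq. (13) starting from zero at $t-r$. At $q=0$ we also have $C\le C^{(\infty)}$. Since $\partial_t\langle\mathcal S\rangle=\operatorname{tr}\Phi+2\operatorname{tr}(\Phi C\Phi^T)|_{q=0}$, the ergodic theorem and monotone convergence give $\langle\mathcal S\rangle/t\to\bar s$.

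Jensen's inequality then gives $\lambda_q\le q\bar s$. Eq. (13) gives

$$\lambda_q/q\ge\mathbb E\operatorname{tr}\Phi+2(1-q)\,\mathbb E\operatorname{tr}(\Phi C^{(r)}\Phi^T).$$

Letting $q\downarrow0$ by Fatou's lemma, and then $r\to\infty$, proves $\lambda_q/q\to\bar s$. The zero set of $\mathcal L$ follows from Eq. (10).

For the second claim put $\xi=\dot x-\Phi x$. Then $\mathcal E-\mathcal F=\|\xi\|^2$ and $\mathcal E+\mathcal F=\|(1+2R_t)\xi\|^2$. Therefore $q_-=0$ exactly when $\|R_t\|\to\infty$. If $\gamma_\infty<0$, the kernel in Eq. (18) decays exponentially and $\|R_t\|$ stays bounded.

In the other direction, take $\xi(t)=G(t,a)e$ on $[a,a+1]$ and zero afterwards. For $b\ge a+1$ we get $G(b,a)e=x(b)=\int_a^b(\xi+R_{[a,b]}\xi)$. Hence, for bounded $\Phi$ and all $b\ge a$,

$$\|G(b,a)\|\le K\left(1+\sqrt{b-a}\,\|R_{[a,b]}\|\right).\tag{20}$$

If $\gamma_\infty>0$, ergodicity provides arbitrarily long intervals with $\|G(b,a)\|\ge e^{\gamma_\infty(b-a)/2}$. Since $\|R_{[a,b]}\|$ increases with the interval, $\|R_t\|\to\infty$.

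To prove Eq. (19), diagonalize under $\mathcal P$ itself: $\mathcal S=\langle\mathcal S\rangle+\sum_j\mu_j(g_j^2-1)$. The numbers $1+2\mu_j>0$ are the eigenvalues of $(1+2R_t)^T(1+2R_t)$, so the largest $\mu_j$ is $\mu\sim2\|R_t\|^2\to\infty$. For $0<q<1$,

$$\frac1{2t}\sum_j\left[2q\mu_j-\ln(1+2q\mu_j)\right]\to q\bar s-\lambda_q.$$

Use $y-\ln(1+y)\ge\frac14\min(y^2,|y|)$. The terms with $2q\mu_j\le1$ have $\sum\mu_j^2=O(t)$. The other terms have $\sum\mu_j\le4t(\bar s-\lambda_q/q+o(1))$. As $q$ can be taken arbitrarily small,

$$\mu=o(t),\qquad \sum_j\mu_j^2=o(t\mu).$$

With $\theta=(1-\epsilon)/(2\mu)$ we thus have $\ln\langle e^{\theta(\mathcal S-\langle\mathcal S\rangle)}\rangle\le K_\epsilon\theta^2\sum\mu_j^2=o(t/\mu)$. Chebyshev's inequality gives the upper bound on the probability.

For the lower bound, require the top mode to satisfy $\mu g_1^2>(s-\bar s+\epsilon)t$. The logarithm of the probability of this event is asymptotic to $-(s-\bar s+\epsilon)t/(2\mu)$. The remaining modes are independent of it, and their sum has zero mean and variance $o(t^2)$. Letting $\epsilon\to0$ proves Eq. (19).

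To obtain explicit exponents we turn to *renewing flows*, a standard model of chaotic advection [15]. Here $d\ge2$, $\Phi$ is bounded, and its pieces on successive unit time intervals are independent and identically distributed. A uniformly random offset of the time grid makes the process stationary. The offset plays no role below, because the quantities estimated are monotone in the time interval.

We make the usual genericity assumption on the support of $G(1,0)$: it preserves no finite union of nonzero proper subspaces, and some product of its elements has a simple dominant eigenvalue. Two known results then apply. First [16], $\gamma_1>\gamma_2$, the limit $\Delta=\lim n^{-1}\mathbb E(\ln\|G(n,0)\|-n\gamma_1)^2$ exists and is positive, and directions contract:

$$\mathbb E\,\operatorname{dist}\big(G(n,0)v,\,G(n,0)v'\big)\le Ke^{-n/K}.\tag{21}$$

Here dist is the sine of the angle between two lines, and the bound is uniform in $v,v'$.

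Second, let $L(r)=\lim n^{-1}\ln\mathbb E\|G(n,0)\|^r$, and suppose that $\gamma_1<0$ and $L(2\alpha)=0$ for some $\alpha>0$. This $2\alpha$ is the tail exponent of the polymer extension [2]. Then $z^{2\alpha}\,\mathbb P(\sup_n|G(n,0)v|>z)$ has a positive limit as $z\to\infty$ [17]. By convexity $L<0$ on $(0,2\alpha)$, so Markov's inequality removes the times $n>K\ln z$. For large $z$,

$$\mathbb P\Big(\max_{n\le K\ln z}\|G(n,0)\|>z\Big)\ge z^{-2\alpha}/K.\tag{22}$$

Our results for renewing flows are as follows. *If $\alpha>1$, then $\bar s<\infty$, and almost surely, for $s>\bar s$,*

$$\mathcal P(\mathcal S>st)=\exp\left(-t^{1-1/\alpha+o(1)}\right).\tag{23}$$

*If $\alpha<1$, then $\bar s=\infty$ and*

$$\mathcal L(s)=s^{-\alpha/(1-\alpha)+o(1)},\qquad s\to\infty.\tag{24}$$

*Finally, let $\gamma_1$ be tuned by adding a multiple of the identity to $\Phi$, as happens when $\tau$ is varied. Then Eq. (2) holds uniformly for $\gamma_1\ln s$ in any bounded range.*

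These laws have one-dimensional relatives. The exponent in Eq. (23) governs slowdowns of random walks in random media [18]. The singularities of $\lambda_q$ behind Eqs. (24) and (2) are of the types known for the $2\times2$ transfer matrices of the random field Ising chain [19,20].

To prove Eq. (23), note that $L(2)<0$ gives $\bar s<\infty$. By Eq. (19) it suffices to show that $\|R_t\|=t^{1/(2\alpha)+o(1)}$. Cut the kernel of $R_t$ into unit squares. Its $n$th block diagonal has norm at most $K\max_{j\le t}\|G(j+n,j)\|$. For $1\le r<2\alpha$, the $r$th moment of this maximum is at most $Kte^{-n/K}$. Minkowski's inequality gives $\mathbb E\|R_t\|^r\le Kt$. The Borel-Cantelli lemma along $t=2^k$, with $r\uparrow2\alpha$, gives the upper bound.

For the lower bound take $z=t^{(1-\epsilon)/(2\alpha)}$ and split $[0,t]$ into independent blocks of length $K\ln z$. The event in Eq. (22) fails in all of them with probability at most $\exp(-t^\epsilon/(K\ln t))$. Borel-Cantelli and Eq. (20) complete the proof.

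The other two results depend on $\lambda_q$ at small $q$. Let $J=\int|\Phi x|^2dt'$ and $N=\int\Phi x\cdot dW$, so that $\mathcal S=\int\operatorname{tr}\Phi+2N+2J$. For paths on $[a,b]$ started at zero, define

$$D_{[a,b]}(u)=-\ln\langle e^{-uJ/2}\rangle=\tfrac12\ln\det\left(1+uR_{[a,b]}R_{[a,b]}^T\right).\tag{25}$$

A nonzero starting point shifts the mean of the Gaussian process and can only lower $\langle e^{-uJ/2}\rangle$. By the Markov property, $D$ is therefore superadditive over non-overlapping intervals. In particular $\mathcal D(u)=\lim t^{-1}\mathbb ED_{[0,t]}(u)$ exists, and it increases with $u$.

Apply Hölder's inequality and $\langle e^{\pm N-J/2}\rangle\le1$ to the identities

$$e^{-2q(N+J)}=(e^{-N-J/2})^{2q}e^{-qJ},\qquad e^{-\frac{3qJ}{1+2q}}=\left(e^{-2q(N+J)}\right)^{\frac1{1+2q}}\left(e^{N-J/2}\right)^{\frac{2q}{1+2q}}.$$

Eqs. (13,14) give $|\ln Z_q|\le Kt$, so we may average over the flow. For $0<q<1/2$ the result is

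$$(1-2q)\,\mathcal D(2q)\le\lambda_q-q\,\mathbb E\operatorname{tr}\Phi\le(1+2q)\,\mathcal D(6q).\tag{26}$$

Write $u=e^{-2\ell}$ with $\ell$ large. Keep only the top eigenvalue in Eq. (25), and use Eq. (20) and superadditivity. For any non-overlapping intervals $[a_i,b_i]\subset[0,t]$,

$$D_{[0,t]}\ge\sum_i\left[\ln\|G(b_i,a_i)\|-\ell-\tfrac12\ln(1+b_i-a_i)-K\right].\tag{27}$$

Suppose $\alpha<1$, and use Eq. (22) with $z=\ell e^\ell$ on consecutive blocks of length $K\ell$. Each successful block contributes at least $1$ to Eq. (27). Hence $\mathcal D(u)\ge z^{-2\alpha}/(K\ell)=u^{\alpha+o(1)}$.

For the opposite bound, Fischer's inequality bounds the determinant in Eq. (25) by the product of the determinants of its diagonal blocks. The $j$th block of $R_tR_t^T$ is the covariance of $\Phi x$ on $[j,j+1]$. It is the sum of an operator of trace at most $K$ and an operator of rank at most $d$ and norm at most $K\langle|x(j)|^2\rangle$. For $0<\beta<\alpha$,

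$$\mathbb E\langle|x(j)|^2\rangle^\beta\le K\sum_n\mathbb E\|G(n,0)\|^{2\beta}\le K.$$

Since $\ln(1+y)\le y^\beta/\beta$, we get $\mathcal D(u)\le Ku^\beta$. By Eq. (26), $\lambda_q=q^{\alpha+o(1)}$, and in particular $\bar s=\infty$. Here $q_-=0$ by Eqs. (20,22), and $q_+=1$. The Legendre transform then gives Eq. (24).

It remains to derive Eq. (2). Write $\gamma=\gamma_1$ and let $\ell\to\infty$ with $|\gamma|\ell$ bounded. All estimates below are uniform in this range. The idea is that $D$ is dominated by the best choice of stretching episodes, each of which costs $\ell$. The analogous ground-state picture for the Ising chain is used in [20].

We first replace the matrix product by a scalar walk. Let $v_n$ be the direction of $G(n,0)v_0$, with $|v_0|=1$. For a unit vector $v$, the function $\mathbb E\ln|G(1,0)v|-\gamma$ is Lipschitz and has zero stationary mean. By Eq. (21), the sum of its expectations along the chain of directions started at $v$ converges to a bounded function $\psi(v)$. Then

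$$\rho_n=\ln|G(n,0)v_0|+\psi(v_n)-\psi(v_0)$$

has bounded increments, and $\rho_n-\gamma n$ is a martingale.

The norm of a matrix is comparable to the length of its largest column. Telescoping over time steps therefore gives, with $e_i$ the basis vectors,

$$\sup_{n\ge j}\big|\ln\|G(n,j)\|-\rho_n+\rho_j\big|\le K+K\sum_{i=1}^d\sum_{n\ge j}\operatorname{dist}\big(G(n,j)e_i,G(n,j)v_j\big).\tag{28}$$

By Eq. (21), $\operatorname{dist}\le1$ and Minkowski's inequality, all moments of the right side are bounded, even conditionally on the flow before time $j$.

For the higher exterior powers we use $\ln\|\wedge^mG\|\le\ln\|G\|+\frac{d-1}2\ln^+\|\wedge^2G\|$. For small $\gamma$ we have $\gamma_1+\gamma_2<0$, so a small moment of $\|\wedge^2G(n,j)\|$ decays exponentially in $n-j$. Hence $\sup_n\ln^+\|\wedge^2G(n,j)\|$ has an exponential tail. Altogether the nonnegative variables

$$\epsilon_j=\sup_{n\ge j}\ \max_{1\le m\le d}\left[\ln\|\wedge^mG(n,j)\|-\rho_n+\rho_j\right]$$

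have uniformly bounded moments of every order.

For integer $t$ let $V_t(w)=\max\sum_i(\rho_{b_i}-\rho_{a_i}-w)$. The maximum runs over all families of non-overlapping integer intervals in $[0,t]$, including the empty family. This is the upward truncated variation of $\rho$ [21]. We claim that

$$\mathbb EV_t(\ell+\sqrt\ell)-Kt/\ell^2\le\mathbb ED_{[0,t]}\le\mathbb EV_t(\ell-3\sqrt\ell)+Kt/\ell^2.\tag{29}$$

The left inequality follows from Eq. (27), because $\ln\|G(b,a)\|\ge\rho_b-\rho_a-K$ and $\frac12\ln(1+n)\le\ln\ell+n/\ell^2$.

For the right inequality, expand the determinant in squared minors of the kernel:

$$e^{2D_{[0,t]}}=\sum_{k\ge0}\frac{u^k}{k!^2}\sum_{\text{indices}}\int d^kt\,d^kt'\ \Big|\det\big[\theta(t_i-t'_j)\,e_{m_i}\!\cdot\Phi(t_i)G(t_i,t'_j)e_{n_j}\big]_{i,j\le k}\Big|^2,$$

where $\theta$ is the step function. By Wick's theorem for fermions, each minor equals, up to sign, a time-ordered product acting on the unit of the exterior algebra of $\mathbb R^d$. At time $t_j'$ one takes the exterior product with $e_{n_j}$. At time $t_i$ one contracts with $\Phi(t_i)^Te_{m_i}$. Between consecutive times one applies $\wedge^mG$, where $m$ is the current degree.

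Each of the $2k$ insertions has bounded norm, and intervals with $m=0$ contribute a factor $1$. There are fewer than $2k$ intervals with $m\ge1$, and they merge into at most $k$ connected pieces. Round all times down to integers, at the cost of a factor $K^k$. The intervals that do not collapse then have distinct left ends, and the increments of $\rho$ telescope on each connected piece. Hence, for any $w>0$,

$$\ln|\text{minor}|\le V_t(w)+k\left(w+2\sqrt\ell+K\right)+\Xi,\qquad \Xi=\sum_{j<t}\epsilon_j\mathbf 1(\epsilon_j>\sqrt\ell).$$

Take $w=\ell-3\sqrt\ell$ and use $\sum_ky^{2k}/k!^2\le e^{2y}$. This gives $D_{[0,t]}\le V_t(w)+\Xi+Kte^{-\sqrt\ell}$. The fifth moment of $\epsilon_j$ gives $\mathbb E\,\Xi\le Kt/\ell^2$, which proves Eq. (29).

We now evaluate $V_t(w)$ for $w=\ell+O(\sqrt\ell)$. Put $\zeta_n=\rho_{n+1}-\rho_n$ and $r_n=\max_{a\le n}(V_a+\rho_n-\rho_a)-V_n$. Optimizing over the last interval gives

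$$V_{n+1}-V_n=(r_n+\zeta_n-w)_+,\qquad r_{n+1}=\min\big((r_n+\zeta_n)_+,\,w\big).$$

So $r_n$ is the walk confined to $[0,w]$, and $V_t$ is its total overshoot at the upper wall. The total overshoot at the lower wall is $V_t+r_t-\rho_t$.

Choose $f$ with $f'(r)=(1-e^{-2\gamma r/\Delta})/\gamma$, read as $2r/\Delta$ if $\gamma=0$. Then $\gamma f'+\frac\Delta2f''=1$ and $f'(0)=0$. On $[-K,w+K]$ we have $f''=O(1)$ and $f'''=O(1/\ell)$, and $f'(w)$ is of order $\ell$. We compute

$$\Sigma=\sum_{n<t}\mathbb E\left[f(r_n+\zeta_n)-f(r_n)\right]$$

in two ways. Taylor expansion and the martingale property give

$$\Sigma=\sum_{n<t}\mathbb E\left[\gamma f'(r_n)+\tfrac12f''(r_n)(\zeta_n-\gamma)^2\right]+O(t/\ell).$$

On a block of $m=\lceil\sqrt\ell\,\rceil$ steps, $f''(r_n)$ varies by $O(\ell^{-1/2})$. By orthogonality of martingale increments and Eq. (28), the conditional mean of $\sum(\zeta_n-\gamma)^2$ over the block is $m(\Delta+o(1))$. Therefore $\Sigma=t(1+o(1))$, where $t\to\infty$ is taken before $\ell\to\infty$.

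On the other hand, $f(r_n+\zeta_n)$ differs from $f(r_{n+1})$ only when the walk overshoots a wall. Telescoping gives

$$\Sigma=\left(f'(w)+O(1)\right)\mathbb EV_t+O(\ell^2+t/\ell).$$

Thus $\mathbb EV_t/t\to(1+o(1))/f'(w)$, which is of order $1/\ell$. The errors in Eqs. (29) and (26) are of smaller order, and we conclude that

$$\lambda_q=(1+o(1))\,\frac{\gamma}{1-q^{\gamma/\Delta}},\qquad q\downarrow0,\quad\gamma\ln q\ \text{bounded}.\tag{30}$$

Choosing $q=1/(s\ln^2s)$ in Eq. (10) gives the lower bound in Eq. (2). At this point the concave function $\lambda_q-qs$ is positive. Negative $q$ therefore cannot contribute, because $q_-<0$ would imply $\lambda_0=0$. Also $q_+=1$, since $\sum_j\gamma_j<0$ for small $\gamma$. On $(0,1)$ we have $\lambda_q\le K$, so only $q\le K/s$ matters. There Eq. (26) gives $\lambda_q\le(1+o(1))\,\mathcal D(K/s)+K/s$, which is the matching upper bound. This proves Eq. (2).

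Several questions remain open. First, all the results concern a typical fixed history of the flow. Averaging the probability over histories gives weight to rare flows and defines a different large deviation problem. Second, Eqs. (23,24) determine exponents but not amplitudes, and the marginal case $\alpha=1$ is not covered by them. Third, finite extensibility should cut off the longest stretching episodes and round the singularities found here. Eq. (29) suggests that the logarithm of the maximal extension then competes with $\ell$. Establishing this would allow a comparison with single-polymer experiments.

---

[1] K. Turitsyn, M. Chertkov, V. Y. Chernyak, A. Puliafito, Phys. Rev. Lett. **98**, 180603 (2007); arXiv:nlin/0609051.

[2] E. Balkovsky, A. Fouxon, V. Lebedev, Phys. Rev. Lett. **84**, 4765 (2000); M. Chertkov, Phys. Rev. Lett. **84**, 4761 (2000).

[3] C. Kwon, J. D. Noh, H. Park, Phys. Rev. E **83**, 061145 (2011); J. du Buisson, H. Touchette, arXiv:2212.12022.

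[4] V. Jakšić, C.-A. Pillet, A. Shirikyan, J. Stat. Phys. **166**, 926 (2017).

[5] A. Budhiraja, Y. Chen, L. Xu, arXiv:2004.08754; M. Zamparo, M. Semeraro, arXiv:2204.08059.

[6] H. Ge, arXiv:2612.06970.

[7] M. Vucelja, K. S. Turitsyn, M. Chertkov, arXiv:1402.2015.

[8] G. Verley, C. Van den Broeck, M. Esposito, arXiv:1402.5777; A. C. Barato, R. Chetrite, arXiv:1802.09896.

[9] R. Chetrite, K. Gawędzki, Commun. Math. Phys. **282**, 469 (2008). Such relations for polymers in chaotic flows were announced by M. Chertkov, APS March Meeting 2006, abstract Y33.8.

[10] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Ch. 6.

[11] I. M. Gelfand, A. M. Yaglom, J. Math. Phys. **1**, 48 (1960). For the symplectic treatment of Riccati equations with ergodic coefficients, see P. Bougerol, SIAM J. Control Optim. **31**, 942 (1993).

[12] L. Arnold, *Random Dynamical Systems* (Springer, 1998); H. Furstenberg, Y. Kifer, Israel J. Math. **46**, 12 (1983).

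[13] W. Bryc, A. Dembo, J. Theor. Probab. **10**, 307 (1997).

[14] R. van Zon, E. G. D. Cohen, Phys. Rev. Lett. **91**, 110601 (2003).

[15] S. Musacchio, D. Vincenzi, arXiv:1012.1978.

[16] P. Bougerol, J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985), Part A, Chs. III and V; Y. Benoist, J.-F. Quint, Ann. Probab. **44**, 1308 (2016).

[17] Y. Guivarc'h, É. Le Page, arXiv:1204.6004, Corollary to Theorem B$^\alpha$.

[18] N. Gantert, O. Zeitouni, Commun. Math. Phys. **194**, 177 (1998).

[19] B. Derrida, H. J. Hilhorst, J. Phys. A **16**, 2641 (1983); G. Genovese, G. Giacomin, R. L. Greenblatt, arXiv:1602.03633.

[20] G. Giacomin, R. L. Greenblatt, arXiv:2105.00018; O. Collin, G. Giacomin, Y. Hu, arXiv:2401.03927; O. Collin, arXiv:2403.19626 and arXiv:2511.18912.

[21] R. Łochowski, Stochastic Process. Appl. **121**, 378 (2011).
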